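\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\clm}{\overline{M}}
\newcommand{\clmk}{\overline{M_\kappa}}
\newcommand{\sk}{S^\kappa}
\newcommand{\ball}{{\mathcal B}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\TT}{{\mathcal T}}
\DeclareMathOperator{\lip}{lip}

\begin{document}

\title{Persistence of Invariant Manifolds without the Graph Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jones and Shkoller that a compact,
normally attracting, overflowing invariant submanifold of a Hilbert manifold
persists under $C^1$ perturbation. The perturbed manifold is obtained from a
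single contraction, whose operator is a composition of two explicit maps.
Its continuous differentiability follows from one inequality, which shows
that the local distance from the fixed point to the $C^1$ maps is at most a
fraction of itself. We then deduce the corresponding statements for
semi-groups and for inflowing manifolds of maps.
\end{abstract}

\tableofcontents

\section{Introduction}

Let a nonlinear evolution equation generate a $C^1$ semi-group on a
Riemannian manifold $X$ modeled on a Hilbert space, and let $\clm$ be a
compact submanifold with boundary which is overflowing invariant. Suppose
that the linearized dynamics contracts the directions normal to $\clm$, and
contracts them more strongly than any tangent direction. Jones and Shkoller
\cite[Theorems 2.11 and 2.15]{JS} proved that every map $\sk$ which is
$C^1$ close to a suitable time-$T$ map $S$ then has a negatively invariant
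$C^1$ manifold $\clmk$, and that $\clmk\to\clm$ in $C^1$ as the size $\kappa$
of the perturbation tends to zero. Our purpose is to give a short proof of
this theorem in its full generality. The maps are only $C^1$ and need not be
invertible, the space is not locally compact, and the normal and tangential
rates are compared point by point.

The finite-dimensional theory is due to Sacker \cite{Sac}, Fenichel
\cite{Fen}, and Hirsch, Pugh, \& Shub \cite{HPS}; semiflows in Banach spaces
were treated by Bates, Lu, \& Zeng \cite{BLZ1}, \cite{BLZ2}. The usual proof
has two stages. One first shows that the image of a Lipschitz graph is again
a graph and that the resulting graph transform contracts. One then constructs
a candidate for the tangent planes and proves that it is the derivative. In
\cite{JS} the second stage requires another contraction, its continuous
dependence on the graph, and a $C^1$ Cauchy sequence. The simplest argument
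known to us is that of Berger \& Bounemoura \cite{BB}, for diffeomorphisms in
finite dimensions. It keeps the graph transform, finds a fixed point by the
theorems of Arzel\`a--Ascoli and Schauder, and obtains smoothness from an
invariant plane field and the compactness of the Grassmannian. Neither
compactness argument is available when the normal fibers are
infinite-dimensional.

We shorten both stages. In product coordinates near $\clm$, write the
statement that $\sk$ sends $(\xi,\eta)$ to $(x,\eta')$ in the cross form
$\xi=a(x,\eta)$, $\eta'=b(x,\eta)$. As the unknown we take, instead of the
height $u(x)$ of the invariant graph over $x$, the height $y(x)$ of the
\emph{preimage} of that point. This preimage lies over $a(x,y(x))$, and
$u(x)=b(x,y(x))$, so invariance reads
\begin{equation}\label{main}
y=b(\cdot,y)\circ a(\cdot,y).
\end{equation}
The right side is explicit. No map depending on the unknown has to be
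inverted, and the chain rule shows that the right side is a contraction. For
smoothness we do not construct a derivative. We let $s$ be the supremum of
the suitably weighted local Lipschitz distance from $y$ to the $C^1$ maps,
and read off from (\ref{main}) that $s\le(1-3\gamma^2)s$ for some $\gamma>0$.
Apart from a choice of coordinates and one use of the implicit function
theorem, these two computations are the whole proof.

Several ingredients are borrowed. The cross form comes from the annulus
principle of Afraimovich and Shilnikov (see \cite[Chapter 4]{SSTC}). Under
the name of generating map it is the basis of the invariant manifold theory
of Chaperon \cite{Cha1}, \cite{Cha2} and of Chen \cite{Chen1}, \cite{Chen2};
this is the earlier work closest to ours. Fixed-point operators given by a
composition are classical for stable manifolds, where graphs are pulled back.
The device of trivializing a bundle by enlarging it appears in \cite{HPS}, as
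does the use of Lipschitz seminorms to measure differentiability (Lipschitz
jets). We use the two-point seminorm associated with strong derivatives
\cite{Nij}, which gives existence and continuity of the derivative together.
What we believe to be new is the use of (\ref{main}) for an attracting
manifold, and the a priori inequality for $s$.

The paper is arranged as follows. Section 2 contains the complete proof of
the persistence theorem, which is Theorem \ref{thm2}. In Section 3 we deduce
the version for semi-groups \cite[Corollary 2.17]{JS}, with $C^1$ in place of
$C^0$ convergence, and a version for inflowing manifolds of maps.

\section{Construction of the persisting manifold}

\subsection{Geometry of the tube and the conditions for persistence}

Let $X$ be a $C^r$ Riemannian manifold modeled on a Hilbert space, $r\ge3$,
and let $S:X\to X$ be $C^1$. Let $\clm=M\cup\partial M$ be a compact embedded
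$C^r$ submanifold, contained in an embedded $C^r$ submanifold $M'$ of the same
dimension and without boundary. We assume that $S$ has a $C^1$ right inverse
$S^{-1}:M'\to\clm$. (The injectivity of $S$ assumed in \cite{JS} is not
needed.) Since $S\circ S^{-1}$ is the identity, $S^{-1}$ is an injective local
diffeomorphism of $M'$. Its image is therefore open, and lies in $M$. These
hypotheses survive if $M'$ is shrunk about $\clm$.

Let $TX|_{M'}=TM'\oplus N$, where $N$ is any complementary $C^1$ subbundle,
and let $Q$ be the projection onto $N$. For $p\in M'$ put
\[
A(p)=DS^{-1}(p):T_pM'\to T_{S^{-1}p}M',\qquad
B(p)=Q\,DS(S^{-1}p)|_N:N_{S^{-1}p}\to N_p .
\]

\begin{cond}[Stability]\label{condB}
$\|B(p)\|<1$ for every $p\in\clm$.
\end{cond}

\begin{cond}[Smoothing]\label{condA}
$\|A(p)\|\,\|B(p)\|<1$ for every $p\in\clm$.
\end{cond}

These are implied by Conditions 2.3 and 2.8 of \cite{JS}, which carry
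additional constants greater than one.

Let $\sk:X\to X$ be $C^1$ maps which are $\kappa$-close to $S=S^0$ in the
$C^1$ sense on a neighborhood of $M'$. We use only the following consequence,
read in charts and in the operator norm:
\begin{equation}\label{close}
\sk(z)\to S(p),\quad D\sk(z)\to DS(p)\qquad
\mbox{as } \kappa\to0,\ z\to p\in S^{-1}(M').
\end{equation}
It holds along any sequence of perturbations whose sizes tend to zero, so the
thresholds for $\kappa$ below do not depend on the particular perturbation.

We first replace $N$ by a product. The tubular neighborhood theorem (see
\cite{Lang}) gives, after shrinking $M'$, a $C^1$ diffeomorphism
$h=\exp|_N$ from $\{v\in N:|v|<\eps_0\}$ onto an open set $V\subset X$. On the
zero section $h$ is the identity, and so is its derivative
$T_xM'\oplus N_x\to T_xX$. Shrinking $M'$ again, cover it by finitely many
$C^1$ trivializations $\tau_i$ of $N$ with Hilbert fibers $E_i$. Replacing
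$\tau_i$ by $(\tau_i\tau_i^*)^{-1/2}\tau_i$ makes them unitary. Take
subordinate $C^1$ functions $\chi_i$ with $\sum\chi_i^2=1$. Then
$J_xv=(\chi_i(x)\tau_iv)_i$ embeds $N_x$ isometrically in the fixed Hilbert
space $E=\bigoplus E_i$. Define $C^1$ maps
\[
\iota(h(v))=(x,J_xv)\quad(v\in N_x),\qquad
\rho(x,\eta)=h(J_x^*\eta)\quad(\eta\in E,\ |\eta|<\eps_0),
\]
and let $\pi:V\to M'$ be the first component of $\iota$. Then
$\rho\circ\iota$ is the identity of $V$, and $\pi\rho(x,\eta)=x$. In these
coordinates the perturbed map is
\[
F=(f,g)=\iota\circ\sk\circ\rho ,
\]
with $f$ taking values in $M'$ and $g$ in $E$.

Choose an open set $U\supset\clm$, with compact closure in $M'$, such that
both conditions hold on $\overline U$. For small $\gamma\in(0,1/3)$ the
continuous function $\alpha=\max(1,\|A\|)+\gamma$ satisfies
\begin{equation}\label{alpha}
\alpha>1,\qquad \|A\|<\alpha,\qquad \alpha\|B\|<1-3\gamma
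\qquad\mbox{on }\overline U .
\end{equation}
Fix such a $\gamma$, and an open set $\Omega\supset S^{-1}(\overline U)$ with
compact closure in $S^{-1}(M')$. Note that $\Omega\subset M\subset U$. Let
$\ball$ be the closed ball of radius $\eps$ about $0$ in $E$.

\begin{lemma}[Cross form]\label{cross}
Take $\delta$, then $\eps$, then $\kappa$ sufficiently small. For each
$(x,\eta)\in U\times\ball$ the equation $f(\xi,\eta)=x$ has exactly one
solution $\xi=a(x,\eta)$ in $\Omega$. The maps $a$ and
$b(x,\eta)=g(a(x,\eta),\eta)$ are $C^1$, $b$ takes values in $\ball$, and
\begin{equation}\label{bounds}
\|D_1a\|\le\alpha(x),\quad \|D_2a\|\le\frac{\gamma}{\delta},\quad
\|D_1b\|\le\gamma\delta,\quad \|D_2b\|\le\frac{1-3\gamma}{\alpha(x)} .
\end{equation}
\end{lemma}

\paragraph{Proof.}
By (\ref{close}) and compactness, as $(\kappa,\eta)\to0$ the values of $F$ and
$DF$ at $(\xi,\eta)$ are defined and converge, uniformly in
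$\xi\in\overline\Omega$, to
\[
(S\xi,0)\qquad\mbox{and}\qquad
\begin{pmatrix}A(S\xi)^{-1}&*\\ 0&J_{S\xi}B(S\xi)J_\xi^*\end{pmatrix}.
\]
Since $S$ is injective on $\overline\Omega$, every solution $\xi\in\Omega$ of
$f(\xi,\eta)=x$ is then close to $S^{-1}x$, uniformly in $x\in\overline U$. In
charts about $x_0\in\overline U$ and $S^{-1}x_0$, the map
$\xi\mapsto\xi-A(x_0)(f(\xi,\eta)-x)$ contracts a fixed small ball about
$S^{-1}x_0$ into itself whenever $(\kappa,x,\eta)$ is near $(0,x_0,0)$. As
$\overline U$ is compact, this gives existence and uniqueness.

By the implicit function theorem $a$ is $C^1$, with $D_1a=(D_1f)^{-1}$ and
$D_2a=-(D_1f)^{-1}D_2f$. Hence, as $(\kappa,\eta)\to0$ and uniformly in $x$,
\[
D_1a\to A(x),\qquad D_1b\to0,\qquad D_2b\to J_xB(x)J^*_{S^{-1}x},
\]
while $\|D_2a\|$ stays below a constant $K$. With $\delta\le\gamma/K$, the
bounds (\ref{bounds}) follow from (\ref{alpha}). Finally
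$|b(x,\eta)|\le|b(x,0)|+(1-3\gamma)\eps$, and $b(x,0)\to0$ uniformly as
$\kappa\to0$. \quad$\blacksquare$

\subsection{A Lipschitz invariant manifold for the perturbed mapping}

For a map $v$ from an open subset of $M'$ to $E$ or to $M'$, put
\[
\lip_pv=\limsup_{x,x'\to p,\ x\ne x'}\frac{d(v(x),v(x'))}{d(x,x')},
\]
where $M'$ carries its Riemannian distance. For a $C^1$ map this is
$\|Dv(p)\|$. For locally Lipschitz $v,\phi$ and a $C^1$ map $G$, the
definition and the mean value theorem give the chain rules
\begin{equation}\label{chain}
\lip_p(v\circ\phi)\le\lip_{\phi(p)}v\cdot\lip_p\phi,\qquad
\lip_pG(\cdot,v)\le\|D_1G\|+\|D_2G\|\lip_pv .
\end{equation}
Here $G(\cdot,v)$ is the map $x\mapsto G(x,v(x))$, and the derivatives are
taken at $(p,v(p))$. If $\lambda$ is continuous and $v$ is $E$-valued, then
$\lip_xv\le\lambda(x)$ holds everywhere if and only if
$|v(c(1))-v(c(0))|\le\int_c\lambda\,ds$ for every $C^1$ path $c$ in the
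domain. Such a bound therefore passes to uniform limits, and
\[
\YY=\{y:U\to\ball\ :\ \lip_xy\le\delta\alpha(x)\mbox{ for all }x\in U\}
\]
is a nonempty complete metric space in the supremum norm $\|\cdot\|_0$. For
$y\in\YY$ define
\[
\phi_y=a(\cdot,y):U\to\Omega,\qquad u_y=b(\cdot,y):U\to\ball,\qquad
\TT y=u_y\circ\phi_y .
\]

\begin{lemma}\label{contract}
$\TT$ is a contraction of $\YY$.
\end{lemma}

\paragraph{Proof.}
By (\ref{bounds}) and (\ref{chain}),
\begin{equation}\label{lips}
\lip_x\phi_y\le(1+\gamma)\alpha(x),\qquad \lip_xu_y\le(1-2\gamma)\delta .
\end{equation}
Since $(1+\gamma)(1-2\gamma)<1$, we get $\TT y\in\YY$. The map $a(x,\cdot)$
sends the segment from $\eta$ to $\eta'$ to a path of length at most
$(\gamma/\delta)|\eta-\eta'|$, so
\begin{equation}\label{slide}
|u_y(a(x,\eta))-u_y(a(x,\eta'))|\le\gamma|\eta-\eta'|
\qquad(\eta,\eta'\in\ball).
\end{equation}
Also $\|u_y-u_{\tilde y}\|_0\le(1-3\gamma)\|y-\tilde y\|_0$ by
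(\ref{bounds}). Therefore
\[
\|\TT y-\TT\tilde y\|_0\le
\|u_y\circ\phi_y-u_y\circ\phi_{\tilde y}\|_0+\|u_y-u_{\tilde y}\|_0
\le(1-2\gamma)\|y-\tilde y\|_0.\quad\blacksquare
\]

From now on $\delta$ and $\eps$ are fixed and $y$ is the fixed point of $\TT$.
We write
\[
\phi=\phi_y,\qquad u=u_y,\qquad \Sigma(x)=\rho(x,u(x)).
\]

\begin{thm}\label{thm1}
Under Conditions \ref{condB} and \ref{condA}, for all sufficiently small
$\kappa$,
\begin{equation}\label{inv}
\sk\circ\Sigma\circ\phi=\Sigma\quad\mbox{on }U,\qquad \phi(U)\subset M .
\end{equation}
Thus $\clmk=\Sigma(\clm)$ is a Lipschitz submanifold, negatively invariant
under $\sk$. As $\kappa\to0$, the maps $y$ and $u$ and their local Lipschitz
constants tend to zero uniformly on $U$.
\end{thm}

\paragraph{Proof.}
By the definition of $a$ and $b$ we have $F(\phi(x),y(x))=(x,u(x))$.
Substituting $y=u\circ\phi$ and applying $\rho$ gives (\ref{inv}). The map
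$\Sigma$ is a Lipschitz section of the tubular neighborhood, because
$\pi\circ\Sigma$ is the identity.

Let $\delta'\le\delta$ and $\eps'\le\eps$ be another pair allowed by Lemma
\ref{cross}. For small $\kappa$, Lemma \ref{contract} gives a fixed point of
the same operator in the corresponding subset of $\YY$, and it must be $y$.
Hence $|y|,|u|\le\eps'$, $\lip_xy\le\delta'\alpha(x)$, and
$\lip_xu\le\delta'$. Both $\delta'$ and $\eps'$ can be taken arbitrarily
small. \quad$\blacksquare$

\subsection{Continuous differentiability of the perturbed manifold}

\begin{defn}
For an $E$-valued map $v$ which is Lipschitz near $p$, let
\[
e_p(v)=\inf\{\lip_p(v-w)\ :\ w\mbox{ is $C^1$ near }p\}.
\]
\end{defn}

This is a seminorm, it is at most $\lip_p$, and it vanishes on $C^1$ maps.

\begin{lemma}\label{defect}
{\rm(a)} If $G$ is an $E$-valued $C^1$ map defined near $(p,v(p))$, then
\[
e_p(G(\cdot,v))\le\|D_2G(p,v(p))\|\,e_p(v).
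\]
{\rm(b)} If $e_p(v)=0$ for every $p\in U$, then $v$ is $C^1$ on $U$.
\end{lemma}

\paragraph{Proof.}
(a) Let $L=D_2G(p,v(p))$ and write $G(x,\eta)=G(x,v(p))+L\eta+R(x,\eta)$. Then
$DR(p,v(p))=0$, so $\lip_pR(\cdot,v)=0$ by (\ref{chain}). The first term is
$C^1$ in $x$. Hence $e_p(G(\cdot,v))=e_p(Lv)\le\|L\|e_p(v)$.

(b) Work in a chart at $p$, and choose $C^1$ maps $w_n$ with
$\lip_p(v-w_n)\to0$. Since $\|Dw_n(p)-Dw_k(p)\|=\lip_p(w_n-w_k)$, the
operators $Dw_n(p)$ converge to some $L$, and $\lip_p(v-L)=0$. So for each
$\sigma>0$ the map $v-L$ is $\sigma$-Lipschitz near $p$. This shows that
$Dv(p)=L$. As $p$ is arbitrary, $v$ is differentiable everywhere, and the same
statement then gives $\|Dv-L\|\le\sigma$ near $p$. \quad$\blacksquare$

\begin{thm}\label{thm2}
Under Conditions \ref{condB} and \ref{condA}, for all sufficiently small
$\kappa$, the negatively invariant manifold $\clmk$ is a $C^1$ submanifold
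diffeomorphic to $\clm$. On it, $\sk$ has a $C^1$ right inverse with values in
$M_\kappa=\Sigma(M)$. Moreover $\clmk\to\clm$ in $C^1$ as $\kappa\to0$; more
precisely, $\Sigma$ tends to the inclusion and $\phi$ to $S^{-1}$ in $C^1$.
\end{thm}

\paragraph{Proof.}
Let $s=\sup_{p\in U}e_p(y)/\alpha(p)$, so that $s\le\delta$. Since
$u=b(\cdot,y)$, Lemma \ref{defect}(a) and (\ref{bounds}) give
\begin{equation}\label{eu}
e_q(u)\le(1-3\gamma)s\qquad\mbox{for all }q\in U .
\end{equation}
Fix $p\in U$ and put $q=\phi(p)$. In the infimum defining $e_q(u)$ we may
restrict to those $w$ with $\lip_q(u-w)\le\delta$, because $w=0$ is one of
them. For such $w$ we have $\|Dw(q)\|\le2\delta$, and so
$\|D_2(w\circ a)\|\le2\gamma$ at $(p,y(p))$. Near $p$ the equation
$y=u\circ\phi$ can be written
\[
y=(u-w)\circ\phi+(w\circ a)(\cdot,y).
\]
Apply (\ref{chain}) and (\ref{lips}) to the first term, and Lemma
\ref{defect}(a) to the second:
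\[
e_p(y)\le(1+\gamma)\alpha(p)\lip_q(u-w)+2\gamma\,e_p(y).
\]
Take the infimum over $w$, use (\ref{eu}), divide by $\alpha(p)$, and take the
supremum over $p$. The result is
\[
s\le\big[(1+\gamma)(1-3\gamma)+2\gamma\big]s=(1-3\gamma^2)s .
\]
Hence $s=0$, and $y$ is $C^1$ by Lemma \ref{defect}(b). So are $u$, $\phi$,
and $\Sigma$. The map $\Sigma$ is an embedding with left inverse $\pi$, and
$\Sigma\circ\phi\circ\pi$ is the required right inverse by (\ref{inv}).

By Theorem \ref{thm1}, $y$ and $u$ tend to zero in $C^1$. Therefore
$\Sigma=\rho(\cdot,u)$ tends to the inclusion, and $\phi=a(\cdot,y)$ tends to
$S^{-1}$ by the limits in the proof of Lemma \ref{cross}.
\quad$\blacksquare$

\begin{rem}\rm
The hypothesis $r\ge3$ served only to make $h$ of class $C^1$. If $X$ is a
Hilbert space one may take $h(v)=x+v$ for $v\in N_x$, and $r=1$ suffices. A
merely continuous $N$ is then first replaced by a nearby $C^1$ subbundle,
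which preserves the two strict inequalities on the compact set $\clm$.
\end{rem}

\section{Semi-groups and inflowing manifolds}

\subsection{Persistence for semi-groups}

To pass from one time to all times we need to know that $\Sigma(U)$ contains
every backward orbit which stays in the tube.

\begin{lemma}[Uniqueness]\label{unique}
Let $z_0,z_1,\ldots\in V$ satisfy $\sk z_{k+1}=z_k$. Suppose that
$\iota z_k=(x_k,\eta_k)$ lies in $U\times\ball$ for $k=0$ and in
$\Omega\times\ball$ for $k\ge1$. Then $z_k=\Sigma(\phi^kx_0)$ for all $k$.
\end{lemma}

\paragraph{Proof.}
Lemma \ref{cross} gives $x_{k+1}=a(x_k,\eta_{k+1})$ and
$\eta_k=b(x_k,\eta_{k+1})$. Put $d_k=|\eta_{k+1}-y(x_k)|\le2\eps$. By
(\ref{bounds}) and (\ref{slide}),
\[
d_k\le|\eta_{k+1}-u(x_{k+1})|+|u(x_{k+1})-u(\phi x_k)|
\le(1-3\gamma)d_{k+1}+\gamma d_k .
\]
Taking suprema shows that every $d_k$ vanishes. So $x_{k+1}=\phi(x_k)$ and
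$\eta_k=u(x_k)$. \quad$\blacksquare$

\bigskip
Let $S_t$ be a $C^1$ semi-group on $X$. By this we mean that each $S_t$ is
$C^1$ and that $(t,\zeta)\mapsto DS_t\,\zeta$ is continuous on
$(0,\infty)\times TX$. Let $\clm$ be overflowing invariant: the $S_t$ have
right inverses $S_{-t}:M'\to M'$ which form a $C^1$ semiflow,
$S_{-t}(\clm)\subset M$ for $t>0$, and the generator of this backward semiflow
points strictly inward along $\partial M$. Let $A_t$ and $B_t$ be the
operators $A$ and $B$ of the map $S_t$. Fenichel's Lyapunov-type numbers are
\[
\nu(x)=\limsup_{t\to\infty}\|B_t(x)\|^{1/t},\qquad
\theta(x)=\limsup_{t\to\infty}\frac{\log\|A_t(x)\|}{-\log\|B_t(x)\|}.
\]

\begin{cor}\label{semi}
Suppose that $\nu<1$ and $\theta<1$ on $\clm$. Let $\sk_t$ be semi-groups of
$C^1$ maps which are $\kappa$-$C^1$ close to $S_t$ on a neighborhood of $M'$
for all $t$ in some interval $I$ of positive length. Then for small $\kappa$
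there are $C^1$ submanifolds $\clmk$ with $\clmk\subset\sk_t(M_\kappa)$ for
every $t>0$, and $\clmk\to\clm$ in $C^1$.
\end{cor}

\paragraph{Proof.}
\emph{Choice of a time.} We recall the argument of Fenichel's uniformity
lemma \cite{Fen}. The continuous functions $m_n=\max(1,\|A_n\|)\|B_n\|$ tend to
zero at each point of $\clm$, and $m_{n+k}(x)\le m_n(x)\,m_k(S_{-n}x)$. By
compactness there is an $n_0$ such that each $x\in\clm$ has $m_n(x)<1/2$ for
some $1\le n\le n_0$. Cutting backward orbits into such blocks gives
$m_n\le C2^{-n/n_0}$ on $\clm$. So $S=S_T$ satisfies Conditions \ref{condB}
and \ref{condA} for all large integers $T$.

Take $T$ so large that every $t\in[T,2T]$ is an integer multiple of an
interior point of $I$. Composing the corresponding maps along orbits in $M'$
shows that (\ref{close}) holds for $\sk=\sk_T$. It also shows that
\begin{equation}\label{closet}
D\sk_{t'}\,\zeta'\to DS_t\,\zeta\qquad\mbox{as }\kappa\to0,\
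t'\to t\in[T,2T],\ \zeta'\to\zeta\in TX|_{S_{-t}(M')} .
\end{equation}
Apply Section 2, with $M'$ replaced by a neighborhood of $\clm$ which $S_{-T}$
maps into $M$. This gives $\Sigma$, $\phi$, and $\clmk$.

\emph{Intermediate times.} Choose an open $U_0\supset\clm$ with compact closure
such that $S_{-t}(\overline{U_0})\subset U$ for $0\le t\le T$. For these $t$ put
\[
Z_t=\sk_{2T-t}\circ\Sigma\circ\phi^2,\qquad \phi_t=\pi\circ Z_t
\qquad\mbox{on }U_0 .
\]
By Theorem \ref{thm2} and (\ref{closet}), both maps tend to $S_{-t}$ in $C^1$,
uniformly in $t$. For $x\in U_0$ the points $z_k=Z_t(\phi^kx)$ form a backward
orbit of $\sk_T$, by (\ref{inv}) and the semi-group law. The point $z_0$ is
uniformly close to $S_{-t}x$. For $k\ge1$ the point $z_k$ is uniformly close
to $S_{-T}S_{-t}(\phi^{k-1}x)$, which lies in the compact subset
$S_{-T}(\overline U)$ of $\Omega$. So Lemma \ref{unique} applies for small
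$\kappa$ and gives $Z_t\phi^k=\Sigma\phi^k\phi_t$ for all $k\ge0$. In
particular $Z_t=\Sigma\phi_t$, and
\begin{equation}\label{invt}
\sk_t\circ\Sigma\circ\phi_t=\Sigma .
\end{equation}
Moreover $\phi_0$ is the identity, and $\phi_s\phi_t=\phi_{s+t}$ on $\clm$ for
$s+t\le T$, because
\[
\Sigma\phi_s\phi_t=\sk_{2T-s}\Sigma\phi^2\phi_t=\sk_{2T-s}Z_t\phi^2=Z_{s+t}.
\]

\emph{The boundary.} By (\ref{invt}) and iteration, it remains to show that
$\phi_t(\clm)\subset M$ for $0<t\le T$ when $\kappa$ is small. We use an
averaging argument in the manner of Bochner and Montgomery \cite{BM}. If the
claim fails, there are $\kappa_n\to0$, $t_n\in(0,T]$, and $x_n\to p$ in $\clm$
with $x_n'=\phi_{t_n}(x_n)\notin M$. Since $\phi_t\to S_{-t}$ uniformly, we
must have $t_n\to0$ and $p\in\partial M$.

Work in a chart at $p$ in which $M=\{x^1>0\}$. The generator $v$ of $S_{-t}$
has $v^1(p)>0$. Fix a small $\tau>0$ and let $k_n=\lfloor\tau/t_n\rfloor$. Then
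\[
\phi_{k_nt_n}(x_n)-x_n
=\sum_{j=0}^{k_n-1}\big(\phi_{jt_n}(x_n')-\phi_{jt_n}(x_n)\big)
=(Id+R_n)\,k_n(x_n'-x_n),
\]
where $R_n$ is an average of $D\phi_s-Id$ over times $s\le\tau$ and points of
the segment $[x_n,x_n']$. Thus
$\limsup_n\|R_n\|\le\sup_{s\le\tau}\|DS_{-s}(p)-Id\|$, which tends to zero with
$\tau$. As $n\to\infty$ the left side tends to
$S_{-\tau}p-p=\tau v(p)+o(\tau)$. For small $\tau$ and large $n$, the vector
$k_n(x_n'-x_n)/\tau$ is therefore so close to $v(p)$ that its first coordinate
is positive. Then $x_n'\in M$, a contradiction. \quad$\blacksquare$

\subsection{Inflowing manifolds}

For maps the inflowing case needs only a cut-off, a standard device (see, for
example, \cite{BC}, \cite{Mac}). The resulting manifold is in general not
unique, and we make no claim about inflowing manifolds of semi-groups.

\begin{cor}
In place of the hypothesis on $S^{-1}$, suppose that $S$ maps $M'$
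diffeomorphically onto an open subset of $M'$, with $S(\clm)\subset M$. Define
$A$ and $B$ on $S(M')$ by means of the inverse of this diffeomorphism, and
suppose that the inequalities of Conditions \ref{condB} and \ref{condA} hold
on $S(\clm)$. Then for small $\kappa$ there are $C^1$ submanifolds $\clmk$ with
$\sk(\clmk)\subset M_\kappa$, and $\clmk\to\clm$ in $C^1$.
\end{cor}

\paragraph{Proof.}
Now take for $U$ a small neighborhood of $S(\clm)$ with compact closure in
$S(M')$, and for $\Omega$ a neighborhood of $S^{-1}(\overline U)$ with compact
closure in $M'$. Lemma \ref{cross} holds with the same proof. Let
$\chi:U\to[0,1]$ be $C^1$, compactly supported, and equal to $1$ near
$S(\clm)$. Replace $b$ by $\chi b$. The bounds (\ref{bounds}) persist, since
$b$ and $D_1b$ tend to zero with $\eps$ and $\kappa$. Extend each $u_y$ by zero
to $M'$, so that $u_y\circ\phi_y$ is again defined. The estimates of
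Section 2 are unchanged. They give a $C^1$ map $u$ on $M'$, tending to zero in
$C^1$, with $\sk\Sigma(\phi(x))=\Sigma(x)$ wherever $\chi(x)=1$.

Let $\xi\in\clm$ and $x=f(\xi,u(\xi))$. For small $\kappa$ the point $x$ is
close to $S\xi$, so $x\in M$ and $\chi(x)=1$. Since $\xi=a(x,u(\xi))$, both
$u(\xi)$ and $y(x)$ solve $\eta=u(a(x,\eta))$, and they are equal by
(\ref{slide}). Hence $\xi=\phi(x)$, and
$\sk\Sigma(\xi)=\Sigma(x)\in\Sigma(M)$. Take $\clmk=\Sigma(\clm)$.
\quad$\blacksquare$

\begin{thebibliography}{99}

\bibitem{BLZ1} P.~W. Bates, K. Lu, and C. Zeng, Existence and persistence of
invariant manifolds for semiflows in Banach space, \emph{Mem. Amer. Math.
Soc.} 135 (1998), no.~645.

\bibitem{BLZ2} P.~W. Bates, K. Lu, and C. Zeng, Persistence of overflowing
manifolds for semiflow, \emph{Comm. Pure Appl. Math.} 52 (1999), 983--1046.

\bibitem{BB} P. Berger and A. Bounemoura, A geometrical proof of the
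persistence of normally hyperbolic submanifolds, \emph{Dyn. Syst.} 28 (2013);
arXiv:1109.3280.

\bibitem{BM} S. Bochner and D. Montgomery, Groups of differentiable and real
or complex analytic transformations, \emph{Ann. of Math.} 46 (1945), 685--694.

\bibitem{BC} C. Bonatti and S. Crovisier, Center manifolds for partially
hyperbolic sets without strong unstable connections, \emph{J. Inst. Math.
Jussieu} 15 (2016); arXiv:1401.2452.

\bibitem{Cha1} M. Chaperon, Stable manifolds and the Perron--Irwin method,
\emph{Ergodic Theory Dynam. Systems} 24 (2004), 1359--1394.

\bibitem{Cha2} M. Chaperon, Invariant manifold theory via generating maps,
\emph{C. R. Math. Acad. Sci. Paris} 346 (2008), 1175--1180.

\bibitem{Chen1} D. Chen, Existence and regularity of invariant graphs for
cocycles in bundles: partial hyperbolicity case, arXiv:1903.07483.

\bibitem{Chen2} D. Chen, Invariant manifolds of partially normally hyperbolic
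invariant manifolds in Banach spaces, arXiv:1905.09764.

\bibitem{Fen} N. Fenichel, Persistence and smoothness of invariant manifolds
for flows, \emph{Indiana Univ. Math. J.} 21 (1971), 193--226.

\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh, and M. Shub, \emph{Invariant
Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{JS} D.~A. Jones and S. Shkoller, Persistence of invariant manifolds
for nonlinear PDEs, \emph{Stud. Appl. Math.} 102 (1999), 27--67;
arXiv:math/9807090. Numbering follows the arXiv version.

\bibitem{Lang} S. Lang, \emph{Differential and Riemannian Manifolds},
Springer, 1995.

\bibitem{Mac} L.~E. MacDonald, Locally invariant manifolds and foliations,
arXiv:2604.18202.

\bibitem{Nij} A. Nijenhuis, Strong derivatives and inverse mappings,
\emph{Amer. Math. Monthly} 81 (1974), 969--980.

\bibitem{Sac} R.~J. Sacker, A perturbation theorem for invariant manifolds and
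H\"older continuity, \emph{J. Math. Mech.} 18 (1969), 705--762.

\bibitem{SSTC} L.~P. Shilnikov, A.~L. Shilnikov, D.~V. Turaev, and L.~O. Chua,
\emph{Methods of Qualitative Theory in Nonlinear Dynamics, Part I}, World
Scientific, 1998.

\end{thebibliography}

\end{document}
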